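# Periodic manifolds with infinitely many spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that on every closed manifold of dimension $d\ge2$, a spectral gap can be opened at any sufficiently high energy, on all coverings at once, by a perturbation of the metric that is arbitrarily small in $C^\alpha$, $\alpha<1/2$. Hence, for a generic metric of this regularity, every infinite covering has infinitely many gaps. In every dimension $d\ge 3$ we also construct real-analytic $\mathbb Z$-periodic manifolds with infinitely many gaps. These results disprove the generalized Bethe–Sommerfeld conjecture as stated by Post, and a recent conjecture of Ammari, Gao and Qiu on operators with continuous coefficients.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $d\ge2$, and let $X\to M$ be a connected covering. A continuous metric $g$ on $M$ lifts to $X$. The form $\int_X|du|_g^2\,dv_g$ on $H^1(X)$ then defines the Laplacian $\Delta_g^X\ge0$ in $L^2(X,dv_g)$. A *gap* is a bounded component of the complement of the essential spectrum in $\mathbb R$. If the covering is normal with infinite deck group $\Gamma$, then $X$ is called *$\Gamma$-periodic*, and its whole spectrum is essential.

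### Previous results

Post [Po] constructed a $\Gamma$-periodic manifold with at least $N$ gaps, for every $N$, every $d\ge2$ and every infinite finitely generated abelian $\Gamma$. Lledó and Post [LP] extended this to residually finite groups. Schoen and Tran [ST] proved it for every noncompact covering of every closed manifold. Khrabustovskyi [Kh] showed that the edges of finitely many gaps can be prescribed approximately. These constructions use degenerating families of metrics and guarantee only finitely many gaps. Lott [Lo] found a surface with infinitely many gaps, but it has finite area and is not periodic.

For $-\sum\partial_j^2+V$ on $\mathbb R^d$, with $d\ge 2$ and $V$ smooth and periodic, the number of gaps is finite. This is the Bethe–Sommerfeld conjecture, proved in this generality by Parnovski [Pa]. Post [Po, §1] expected the same for periodic manifolds of dimension at least two, and called this the generalized Bethe–Sommerfeld conjecture. Schoen and Tran [ST, §1] raise the same question.

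Recently Ammari, Gao and Qiu [AGQ] constructed periodic operators $-\operatorname{div}(A\nabla)$ on $\mathbb R^2$ with infinitely many gaps. Their coefficients are bounded and measurable, and are built from a medium of sufficiently large contrast. They conjecture [AGQ, §1.3, Conjecture (i)] that the spectrum contains a half-line whenever $A$ is continuous.

### New results

Put
$$S(g)=\overline{\bigcup_X\operatorname{spec}\Delta_g^X},$$
where $X$ runs over all coverings of $M$.

**Theorem 1.** *Let $g$ be a smooth metric on $M$, and let $0<\alpha<\frac12$ and $\varepsilon>0$. For every sufficiently large $\lambda$ there is a smooth metric $g'$ with $\|g'-g\|_{C^\alpha}<\varepsilon$ and $\lambda\notin S(g')$.*

Let $\mathcal M$ be the space of metrics on $M$ that are $C^\alpha$ for all $\alpha<\frac12$, with the topology given by these norms. It is open in a Fréchet space, so it is a Baire space. Smooth metrics are dense in it, by mollification.

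**Theorem 2.**

(a) *Let $\lambda_\nu\to\infty$ be any sequence. For $g$ in a dense $G_\delta$ subset of $\mathcal M$, we have $\lambda_\nu\notin S(g)$ for infinitely many $\nu$. For such $g$, every infinite-sheeted covering of $M$ has infinitely many gaps, tending to infinity.*

(b) *For each $N$, the metrics for which every infinite-sheeted covering has at least $N$ gaps contain an open dense subset of $\mathcal M$. In particular, the smooth metrics with this property are dense.*

Part (b) contains the existence results of [Po, LP, ST] and shows that no degeneration is needed. Part (a) replaces $N$ by infinity. The next corollary disproves Conjecture (i) of [AGQ].

**Corollary 3.** *Let $d\ge2$, $0<\alpha<\frac12$ and $\varepsilon>0$. There is a real symmetric $\mathbb Z^d$-periodic matrix field $A$ with $\|A-I\|_{C^\alpha}<\varepsilon$ such that $-\operatorname{div}(A\nabla)$ on $\mathbb R^d$ has infinitely many gaps, tending to infinity.*

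Our last result involves no loss of regularity, and it disproves the generalized Bethe–Sommerfeld conjecture of [Po].

**Theorem 4.** *Let $d\ge3$. Let $q$ be a smooth real $1$-periodic function such that $H_0=-\partial_t^2+q$ on $L^2(\mathbb R)$ has $\inf\operatorname{spec}H_0=0$. There are smooth $\mathbb Z$-periodic metrics $g_s$, $s\ge1$, on $\mathbb R\times\mathbb T^{d-1}$, real-analytic if $q$ is, with the following properties.*

(a) *For every $s$, $\operatorname{spec}\Delta_{g_s}$ is the union of $\operatorname{spec}H_0$ and a locally finite set.*

(b) *For all $s$ outside a set of finite Lebesgue measure, $\operatorname{spec}\Delta_{g_s}=\operatorname{spec}H_0$.*

*In particular, there are real-analytic $\mathbb Z$-periodic $d$-manifolds with infinitely many gaps. Moreover, every positive sequence that decays faster than all powers is the sequence of gap lengths, in order, of a smooth $\mathbb Z$-periodic $d$-manifold.*

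We do not claim that the exponent $\frac12$ is optimal. We also do not decide whether a *smooth* metric can have infinitely many gaps when $d=2$, or when $\Gamma=\mathbb Z^r$ with $r\ge2$.

### Methods and credit

For Theorem 1 we cover $M$ by small domains whose boundaries cross orthogonally and have product collars (§2). On each collar we place a weak one-dimensional potential that reflects every transverse mode (§3). This opens a gap for a Schrödinger operator on every covering (§4). A semilinear equation then turns the potential into a conformal factor (§5).

Isolating cells by thin gapped layers, followed by a category argument, is the scheme of [AGQ]. There the layer is filled with a medium that already has a complete gap. Our layers have vanishing contrast, and different modes are stopped at different depths. Concatenating periodic potentials so that each energy lies in a gap of one of them is the principle of chirped mirrors, used in spectral theory by Avila [Av] and in [DFG]. Resonant oscillations with small Hölder norm appear in [CZ]. Conformal metrics were related to Schrödinger operators in this context in [DH].

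Theorem 4 uses the separation of variables on Sol-manifolds [BDV], with an added warping factor. As in Lott's example, only one Fourier mode contributes continuous spectrum. The other modes give eigenvalues of infinite multiplicity, a phenomenon found on periodic manifolds in [KOS]. Its proof (§7) is independent of §§2–6.

Unlabelled norms are $L^2$ norms. We use the interpolation inequality
$$\|f\|_{C^\alpha}\le C\|f\|_{C^0}^{1-\alpha}\|f\|_{C^1}^{\alpha}.\tag{1}$$

## 2. Orthogonal walls

Fix smoothly embedded open balls $B_1,\dots,B_n\subset M$ and nonempty compact sets $K_j\subset B_j$ that cover $M$.

Let $D_j\subset M$ be compact domains with smooth boundaries $\Sigma_j$. Let $t_j$ be the signed distance to $\Sigma_j$ in a smooth metric, negative inside $D_j$, and put $Z_j=\nabla t_j$. We call a finite family of such domains a *wall system* if

* **(W1)** $Z_j$ is parallel near $\Sigma_j$;
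* **(W2)** $Z_it_j=\langle Z_i,Z_j\rangle=0$ near $\Sigma_i\cap\Sigma_j$ for $i\ne j$.

For small $w>0$, the collar $U_j=\{|t_j|<w\}$ is then isometric to the Riemannian product $(-w,w)\times\Sigma_j$. By compactness, (W2) holds on all of $U_i\cap U_j$ if $w$ is small.

**Lemma 5.** *Let $0<\alpha<1$. Every smooth metric is a $C^\alpha$-limit of smooth metrics that have a wall system $D_1,\dots,D_n$ with $K_j\subset\operatorname{int}D_j$ and $D_j\subset B_j$.*

*Proof.* Fix a smooth nondecreasing function $\beta$ with $\beta(t)=0$ for $|t|\le\frac14$ and $\beta(t)=t$ for $|t|\ge\frac12$. Put $\beta_\delta(t)=\delta\beta(t/\delta)$. Suppose that $D_1,\dots,D_{j-1}$ is a wall system for $g$. It suffices to add $D_j$ at the cost of an arbitrarily small change of $g$.

*Choice of $D_j$.* For $i<j$ and small $w$, define a smooth map $R_i:M\to M$ by $R_i(t,y)=(\beta_w(t),y)$ on $U_i$, and as the identity elsewhere. Then $dR_i(Z_i)=0$ where $|t_i|<w/4$.

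For $l\ne i$, the map $R_l$ moves points along the flow of $Z_l$ for a time depending only on $t_l$. On $U_i\cap U_l$ the fields $Z_i$ and $Z_l$ commute, because they are parallel, and $Z_lt_i=Z_it_l=0$. Thus $R_l$ maps $U_i$ into itself and preserves $t_i$ and $Z_i$ there.

Choose $F\in C_c^\infty(B_j)$ equal to $1$ near $K_j$, and set $\tilde F=F\circ R_1\circ\dots\circ R_{j-1}$. By the preceding remarks,
$$Z_i\tilde F=0\quad\text{on }\{|t_i|<w/4\},\qquad i<j.$$
Each $R_i$ moves points by at most $w$. So for small $w$, the function $\tilde F$ is supported in $B_j$ and equals $1$ on $K_j$. Take a regular value $c\in(0,1)$ and let $D_j=\{\tilde F\ge c\}$.

*Change of metric.* In normal coordinates $(t,y)$ about $\Sigma_j$, with $t=t_j$, write $g=dt^2+h_t$. Define
$$g_\delta=dt^2+h_{\beta_\delta(t)}$$
on $\{|t|<\delta\}$, and $g_\delta=g$ elsewhere. Then $g_\delta-g$ is $O(\delta)$ in $C^0$ and $O(1)$ in $C^1$. By (1), $g_\delta\to g$ in $C^\alpha$. The metric $g_\delta$ is a product for $|t|<\delta/4$, which gives (W1) for $\Sigma_j$.

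Let $i<j$. Near $\Sigma_i$, the local flow of $Z_i$ consists of $g$-isometries preserving $D_j$. It therefore commutes with the normal exponential map of $\Sigma_j$. Hence there are $\delta_0>0$ and a neighbourhood $O$ of $\Sigma_i\cap\Sigma_j$ in $\Sigma_j$ such that, on $(-\delta_0,\delta_0)\times O$, the field $Z_i$ is tangent to $O$, independent of $t$, and Killing for every $h_t$. On this set $\partial_tt_i=\langle Z_i,\partial_t\rangle=0$, and $h_t(Z_i,\cdot)=dt_i$ for every $t$.

Consequently, on this set $Z_i$ is a unit Killing field for $g_\delta$ and is the $g_\delta$-gradient of $t_i$. A Killing gradient field is parallel. For small $\delta$, this set contains $\Sigma_i\cap\{|t|\le\delta\}$, and near the rest of $\Sigma_i$ the metric is unchanged. So near $\Sigma_i$ the function $t_i$ is still the signed distance, its gradient is still $Z_i$, and (W1) persists.

The identities $Z_it_l=0$ for the old walls are unaffected. Finally, $Z_it_j=0$ near $\Sigma_i\cap\Sigma_j$, because $Z_i$ is tangent to $O$. This proves (W2). ∎

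## 3. A weak mirror for all energies

**Lemma 6.** *Fix $w>0$, $0<\sigma<\frac12$ and $P>0$. For all large $k$, with $b=k^{3/2+\sigma}$, there is a real $W\in C_c^\infty(-w/2,w/2)$ satisfying*
$$|W|\le Cb,\qquad |W'|\le Cbk,$$
*with $C$ independent of $k$, which has the following property. For every real $E\le2k^2$ there is a smooth $\chi_E:\mathbb R\to[0,1]$, equal to $1$ for $t\le-w/2$ and to $0$ for $t\ge w/2$, such that*
$$\|2\chi_E'u'+\chi_E''u\|\le\|(-\partial_t^2+W-E)u\|+k^{-P}\big(\|u\|+\|u'\|\big)\tag{2}$$
*for all $u\in H^2(-w,w)$. The same function $\chi_*$ serves for all $E\le0$.*

*Proof.* *Step 1: a family of potentials.* The first gap of the Mathieu operator $-\partial_t^2+2\eta\cos2t$ on $\mathbb R$ has endpoints $1\pm\eta+O(\eta^2)$ as $\eta\downarrow0$ [DLMF, §28.6]. Fix an integer $m_0\ge1$ such that this gap contains $[1-\eta/2,1+\eta/2]$ whenever $0<\eta\le2/m_0$. For $m_0\le m\le\lceil4k^2/b\rceil$ put
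$$E_m=mb/2,\qquad q_m(t)=2b\cos\big(2\sqrt{E_m}\,t\big).$$
By scaling, with $\eta=b/E_m=2/m$, the spectrum of $-\partial_t^2+q_m$ misses $[E_m-b/2,E_m+b/2]$. Add to this family the constant potential $q_*=m_0b$.

To $E\le E_{m_0}$ assign $q=q_*$. To $E\in(E_{m_0},2k^2]$ assign a potential $q=q_m$ with $|E-E_m|\le b/4$. In both cases
$$\operatorname{dist}\big(E,\operatorname{spec}(-\partial_t^2+q)\big)\ge b/4.$$
Let $v\in H^2(\mathbb R)$ and $F=(-\partial_t^2+q-E)v$. Then $\|v\|\le4\|F\|/b$. Since $E-q\le3k^2$ for large $k$, we also have $\|v'\|^2\le\|F\|\|v\|+3k^2\|v\|^2$. As $b\le k^2$, it follows that
$$\|v\|+k^{-1}\|v'\|\le Cb^{-1}\|(-\partial_t^2+q-E)v\|,\tag{3}$$
uniformly in $E\le2k^2$.

*Step 2: the mirror.* Divide $(-w/2,w/2)$ into equal intervals $I_q$, one for each potential in the family. Their length $\ell$ satisfies
$$\ell\asymp b/k^2,\qquad \ell^{-1}\le k,\qquad \frac{k}{b\ell}\le Ck^{-2\sigma}.$$
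Choose cutoffs $\zeta_q\in C_c^\infty(I_q)$ equal to $1$ on the middle half of $I_q$, with $0\le\zeta_q\le1$ and $|\zeta_q'|\le C/\ell$. Then $W=\sum_q\zeta_qq$ satisfies the stated bounds.

*Step 3: decay inside a layer.* Fix an integer $r$ with $2\sigma r>P+2$. Given $E$, let $q$ be its assigned potential. Choose concentric intervals $J_0\subset\dots\subset J_r$ in the middle half of $I_q$, of lengths $\frac\ell4(1+i/r)$. Put
$$f=(-\partial_t^2+W-E)u,\qquad N_i=\|u\|_{L^2(J_i)}+k^{-1}\|u'\|_{L^2(J_i)}.$$
Take a cutoff $\theta\in C_c^\infty(J_{i+1})$ equal to $1$ on $J_i$, with $|\theta'|\le C/\ell$ and $|\theta''|\le C/\ell^2$. Since $W=q$ on $J_{i+1}$,
$$(-\partial_t^2+q-E)(\theta u)=\theta f-2\theta'u'-\theta''u.$$
By (3),
$$N_i\le Cb^{-1}\|f\|+C\frac{k}{b\ell}N_{i+1}\le Cb^{-1}\|f\|+Ck^{-2\sigma}N_{i+1}.$$
Iterating gives $N_0\le Cb^{-1}\|f\|+Ck^{-2\sigma r}N_r$.

Let $\chi_E$ decrease from $1$ to $0$ inside $J_0$, with $|\chi_E'|\le C/\ell$ and $|\chi_E''|\le C/\ell^2$. Choose it to depend only on $q$. The left side of (2) is at most
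$$C\frac k\ell N_0\le Ck^{-2\sigma}\|f\|+Ck^{2-2\sigma r}\big(\|u\|+\|u'\|\big).$$
This proves (2) for large $k$. ∎

## 4. A common gap for all coverings

Let $g$ be a smooth metric with a wall system as in Lemma 5. Fix $w$ so small that

* the collars $U_j$ are products up to their boundaries, and (W2) holds on $U_i\cap U_j$;
* the sets $\{t_j\le-w\}$ cover $M$;
* the closure of $\Omega_j=\{t_j<w\}$ lies in $B_j$.

Take $W$ from Lemma 6 with $P=d+2$, and set
$$V=\sum_{j=1}^nW(t_j)\in C^\infty(M),\qquad H=\Delta_g+V.$$
Then $|V|\le Cb\le k^2$ and $|dV|\le Cbk$ for large $k$. We also write $H$ for the lift of this operator to a covering.

**Proposition 7.** *For all large $k$ there is $z\in[k^2,k^2+1]$ such that*
$$\|u\|\le Ck^d\|(H-z)u\|$$
*for every covering $X$ and every $u\in C_c^\infty(X)$. The constant $C$ is independent of $k$ and $X$.*

*Proof.* *Choice of $z$.* By Weyl's bound and $V\ge-k^2$, the Dirichlet realizations of $H$ on $\Omega_1,\dots,\Omega_n$ have altogether at most $Ck^d$ eigenvalues below $k^2+2$. So some $z\in[k^2,k^2+1]$ has distance at least $ck^{-d}$ from all their eigenvalues. Thus
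$$\|v\|\le Ck^d\|(H-z)v\|\qquad\text{for }v\in C_c^\infty(\Omega_j).\tag{4}$$

*Separation of variables.* By (W2), for $i\ne j$ the function $W(t_i)$ is independent of $t=t_j$ on $U_j$. Hence on $U_j$ we have
$$H=-\partial_t^2+W(t)+H_j',\qquad H_j'=\Delta_{\Sigma_j}+\sum_{i\ne j}W(t_i)\big|_{\Sigma_j}.$$
Let $(e_l)$ be an orthonormal eigenbasis of $H'_j$ on the closed manifold $\Sigma_j$, with eigenvalues $\mu_l$. Since $\mu_l\ge-Cb$, we have $z-\mu_l\le2k^2$. Write $\chi_l=\chi_{z-\mu_l}$. All but finitely many $\chi_l$ equal $\chi_*$.

*Cutting along a wall.* Let $u\in C_c^\infty(X)$ and $f=(H-z)u$. Since $B_j$ is simply connected, the preimage of $\Omega_j$ is a disjoint union of copies of $\Omega_j$. Fix one copy and identify it with $\Omega_j$. On $U_j$ expand $u=\sum_lu_l(t)e_l$, and define
$$Tu=\begin{cases}u&\text{on }\{t_j\le-w\},\\ \sum_l\chi_l(t)u_l(t)e_l&\text{on }U_j.\end{cases}$$
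The operator $T$ is a contraction of $L^2(\Omega_j)$. The function $Tu$ differs from $\chi_*(t_j)u$ by a finite sum of smooth functions supported in $\{|t_j|\le w/2\}$. So $Tu\in C_c^\infty(\Omega_j)$, and
$$(H-z)Tu=Tf-\sum_l(2\chi_l'u_l'+\chi_l''u_l)e_l .$$
The coefficients of $f$ on $U_j$ are $f_l=(-\partial_t^2+W-(z-\mu_l))u_l$. Apply (2) to each $u_l$, and use Parseval's identity and the triangle inequality in $\ell^2$. This gives
$$\|(H-z)Tu\|\le2\|f\|_{L^2(\Omega_j)}+k^{-P}\big(\|u\|_{L^2(\Omega_j)}+\|du\|_{L^2(\Omega_j)}\big).$$
By (4), $Ck^d$ times the right side bounds $\|Tu\|$, and hence bounds $\|u\|_{L^2(\{t_j\le-w\})}$.

*Summation.* Square this bound, and sum over all copies and over $j=1,\dots,n$. The lifts of the sets $\{t_j\le-w\}$ cover $X$, and each point of $X$ lies in at most $n$ of the lifted domains. Therefore
$$\|u\|\le Ck^d\|f\|+Ck^{-2}\big(\|u\|+\|du\|\big).$$
Integration by parts gives $\|du\|^2\le\|f\|\|u\|+3k^2\|u\|^2$, so $\|du\|\le\|f\|+2k\|u\|$. For large $k$, the terms containing $\|u\|$ on the right can be absorbed into the left side. ∎

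## 5. Proof of Theorem 1

By Lemma 5 we may assume that $g$ has a wall system. Choose $0<\sigma<\frac12-\alpha$ and put $k=\sqrt\lambda$. With $V$ and $z$ as in §4, write
$$H-z=\Delta_g-\lambda\rho,\qquad\rho=(z-V)/\lambda .$$
With $a=k^{\sigma-1/2}$ we have
$$|\rho-1|\le Ca,\qquad|d\rho|\le Cak,\qquad ak^\alpha\to0\quad(k\to\infty).\tag{5}$$

**The case $d=2$.** Put $g'=\rho g$. By (1) and (5), $g'\to g$ in $C^\alpha$. Moreover,
$$\Delta_{g'}-\lambda=\rho^{-1}(H-z).\tag{6}$$

**The case $d\ge3$.** Put $p=\frac{d+2}{d-2}$ and consider the equation
$$\Delta_g\psi=\lambda\psi\,(\rho-\psi^{p-1})\quad\text{on }M.\tag{7}$$
Recall that $\Delta_g\ge0$. The constants $\psi_-=(\min\rho)^{1/(p-1)}$ and $\psi_+=(\max\rho)^{1/(p-1)}$ are an ordered subsolution and supersolution. The method of sub- and supersolutions gives a smooth solution with $\psi_-\le\psi\le\psi_+$.

Hence $|\psi-1|\le Ca$ and $|\Delta_g\psi|\le Cak^2$. The interior gradient estimate on balls of radius $1/k$ gives
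$$|d\psi|\le C\big(k\sup|\psi-1|+k^{-1}\sup|\Delta_g\psi|\big)\le Cak.$$
By (1), the smooth metric $g'=\psi^{4/(d-2)}g$ tends to $g$ in $C^\alpha$. Its Laplacian is
$$\Delta_{g'}v=-\psi^{-p-1}\operatorname{div}_g(\psi^2\nabla v)=\psi^{-p}\big(\Delta_g(\psi v)-v\Delta_g\psi\big).$$
Using (7), we obtain
$$(\Delta_{g'}-\lambda)v=\psi^{-p}(H-z)(\psi v).\tag{8}$$

**Conclusion.** Identities (6) and (8) lift to every covering $X$, and $\rho$ and $\psi$ are uniformly close to $1$. Proposition 7 therefore gives $\|v\|\le Ck^d\|(\Delta^X_{g'}-\lambda)v\|$ for $v\in C_c^\infty(X)$. Since $X$ is complete, $C_c^\infty(X)$ is a core for $\Delta_{g'}^X$. Thus
$$\operatorname{dist}(\lambda,S(g'))\ge c\lambda^{-d/2}>0.\qquad∎$$

## 6. Proofs of Theorem 2 and Corollary 3

**Lemma 8.** *For fixed $\lambda\geq 0$, the set of continuous metrics $g$ with $\lambda\notin S(g)$ is open in $C^0$.*

*Proof.* Give $H^1(X)$ the norm defined by $g$. The form
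$$\mathfrak b_g(u,v)=\int_X\big(\langle du,dv\rangle_g-\lambda u\bar v\big)\,dv_g$$
is represented on $H^1(X)$ by the operator $(\Delta_g^X-\lambda)(\Delta_g^X+1)^{-1}$. By the spectral theorem,
$$\kappa_X(g):=\inf_{u\ne0}\sup_{v\ne0}\frac{|\mathfrak b_g(u,v)|}{\|u\|_{H^1}\|v\|_{H^1}}=\inf_{x\in\operatorname{spec}\Delta_g^X}\frac{|x-\lambda|}{x+1}.$$
So $\lambda\notin S(g)$ if and only if $\inf_X\kappa_X(g)>0$.

As $g'\to g$ in $C^0$, the $H^1$ norms change by factors $1+o(1)$, and $|\mathfrak b_{g'}(u,v)-\mathfrak b_g(u,v)|\le o(1)\|u\|_{H^1}\|v\|_{H^1}$. Both estimates come from pointwise bounds, so they are uniform in $X$. ∎

**Lemma 9.** *Let $g$ be a continuous metric and let $R>0$. There are $R'>R$ and a $C^0$-neighbourhood of $g$ such that, for every $g'$ in it and every infinite-sheeted covering $X$, the essential spectrum of $\Delta_{g'}^X$ meets $[R,R']$.*

*Proof.* Let $B=B_1$. For $0\ne\phi\in C_c^\infty(B)$ put
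$$Q(\phi)=\frac{\|\phi\|_{H^1}^2}{\|\phi\|^2},\qquad\eta(\phi)=\sup_{0\ne v\in H^1(B)}\frac{|\langle\phi,v\rangle|^2}{\|\phi\|^2\|v\|_{H^1(B)}^2}.$$
By Rellich's theorem, $\eta\to0$ along any $L^2$-orthonormal sequence. Choose $\phi$ with $(1+R)\eta(\phi)<\frac14$, and then $R'>R$ with $Q(\phi)<\frac14(1+R')$. Both inequalities persist for metrics $g'$ that are $C^0$-close to $g$.

For such $g'$, let $\phi_1,\phi_2,\dots$ be the normalized lifts of $\phi$ to the sheets over $B$. Let $\mu_i$ be their spectral measures for $\Delta^X_{g'}$. Then
$$\int(1+x)\,d\mu_i=Q(\phi),\qquad\int\frac{d\mu_i}{1+x}=\sup_{0\ne v\in H^1(X)}\frac{|\langle\phi_i,v\rangle|^2}{\|v\|^2_{H^1}}\le\eta(\phi).$$
Chebyshev's inequality gives $\mu_i([R,R'])\ge\frac12$ for every $i$. The $\phi_i$ are orthonormal, so the spectral projection of $[R,R']$ has infinite rank. ∎

**Proof of Theorem 2.** The set
$$\mathcal O_m=\{g\in\mathcal M:\lambda_\nu\notin S(g)\text{ for some }\nu\ge m\}$$
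is open by Lemma 8. It is dense by Theorem 1 and the density of smooth metrics. So $\mathcal G=\bigcap_m\mathcal O_m$ is a dense $G_\delta$.

Let $g\in\mathcal G$ and let $X$ be infinite-sheeted. The spectrum of $\Delta_g^X$ omits arbitrarily large numbers, while its essential spectrum is unbounded by Lemma 9. This proves (a).

For (b), let $g\in\mathcal G$. Choose successively $N+1$ intervals from Lemma 9 so that any two consecutive ones are separated by a point outside $S(g)$. By Lemmas 8 and 9, this configuration persists in a neighbourhood of $g$. It yields at least $N$ gaps on every infinite-sheeted covering. The union of these neighbourhoods is open and dense. ∎

**Proof of Corollary 3.** By Theorem 2 there are metrics $g$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, arbitrarily $C^\alpha$-close to the Euclidean one, whose lifts to $\mathbb R^d$ have infinitely many gaps tending to infinity. After multiplying $g$ by a constant close to $1$, we may assume that $\omega=\sqrt{\det g}$ has mean $1$.

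The smooth map $u\mapsto\det(I+D^2u)-1$ sends mean-zero functions in $C^{2,\alpha}(\mathbb T^d)$ to mean-zero functions in $C^\alpha(\mathbb T^d)$. Its derivative at $0$ is $\sum\partial_j^2$, which is an isomorphism by Schauder theory. The inverse function theorem gives a small $u\in C^{2,\alpha}$ such that $\Phi(x)=x+\nabla u(x)$ satisfies $\det D\Phi=\omega$. This $\Phi$ is a $C^{1,\alpha}$ diffeomorphism of $\mathbb R^d$ commuting with integer translations.

The map $v\mapsto v\circ\Phi$ is unitary from $L^2(dx)$ to $L^2(\omega\,dx)$ and preserves $H^1$. It identifies the form of $\Delta_g$ with $\int A\nabla v\cdot\nabla\bar v\,dx$, where
$$A=(D\Phi\,g^{-1}D\Phi^{\mathsf T})\circ\Phi^{-1}.$$
The field $A$ is periodic, real and symmetric. It tends to $I$ in $C^\alpha$ as $g$ tends to the Euclidean metric. ∎

## 7. Proof of Theorem 4

We use the following classical facts about $-\partial_t^2+q$ with $q$ real and $1$-periodic. Its $\nu$-th gap, possibly empty, is denoted by $G_\nu$.

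* **(H1)** At the bottom of the spectrum there is a positive $1$-periodic solution. The endpoints of $G_\nu$ are $O(\nu^2)$. See [MW].
* **(H2)** A potential $q\in L^2(\mathbb T)$ is smooth if and only if $|G_\nu|=O(\nu^{-P})$ for all $P$ [MO].
* **(H3)** For $q=\eta\cos2\pi t+\mathrm{const}$ with $\eta\ne0$, every $G_\nu$ is nonempty (Ince's theorem; see [MW]).
* **(H4)** Every nonnegative square-summable sequence equals $(|G_\nu|)$ for some real $q\in L^2(\mathbb T)$ [GT].

**The metric.** In this section $n=d-1\ge2$. The polynomial $\xi^n-\xi-1$ has no root of modulus one. Indeed, such a root would satisfy $|\xi+1|=1$, so it would be a primitive cube root of unity. But then $\xi+1=-\xi^2$ is not a power of $\xi$.

Let $\Theta\in SL(n,\mathbb Z)$ be the square of the companion matrix of this polynomial. As the square of a real invertible matrix, it can be written $\Theta=e^{\Xi}$ with $\Xi$ real. Necessarily $\operatorname{tr}\Xi=0$. Since $\Theta$ has no eigenvalue of modulus one, the powers of $\Theta^{\mathsf T}$ act freely on $\mathbb Z^n\setminus\{0\}$.

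By (H1) there is a periodic $\varphi>0$ with $\varphi''=q\varphi$. It is real-analytic if $q$ is. On $X=\mathbb R\times\mathbb T^n$ define
$$g_s=dt^2+s^{-1}\varphi(t)^{4/n}\,\big|e^{t\Xi}dx\big|^2 .$$
The map $(t,x)\mapsto(t+1,\Theta^{-1}x)$ is an isometry. It generates a free, properly discontinuous, cocompact action of $\mathbb Z$.

**Fourier decomposition.** The volume density of $g_s$ is $s^{-n/2}\varphi^2$. Write
$$u=s^{n/4}\varphi^{-1}\sum_{m\in\mathbb Z^n}v_m(t)\,e^{2\pi i\,m\cdot x}.$$
Using $\int|(v/\varphi)'|^2\varphi^2\,dt=\int(|v'|^2+q|v|^2)\,dt$, we find that $\Delta_{g_s}$ is unitarily equivalent to $\bigoplus_mH_m(s)$. Here the operators
$$H_m(s)=-\partial_t^2+q+s\,w_m,\qquad w_m(t)=4\pi^2\varphi(t)^{-4/n}\big|e^{-t\Xi^{\mathsf T}}m\big|^2,$$
act in $L^2(\mathbb R)$. The summand with $m=0$ is $H_0$. For some $c>0$,
$$w_m(t+j)=w_{(\Theta^{\mathsf T})^{-j}m}(t)\quad(j\in\mathbb Z),\qquad w_m(t)\ge c|m|^2\quad(0\le t\le1).\tag{9}$$
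In particular, $w_m\ge c$ on all of $\mathbb R$ when $m\ne0$. Also, operators whose indices lie in one orbit are unitarily equivalent.

Let $\mathcal R$ be a set of representatives of the nonzero orbits, and put $L(s)=\bigoplus_{m\in\mathcal R}H_m(s)$. Then
$$\operatorname{spec}\Delta_{g_s}=\operatorname{spec}H_0\cup\operatorname{spec}L(s).\tag{10}$$

**Proof of (a).** Insert Neumann conditions at all integers. The map $(m,j)\mapsto(\Theta^{\mathsf T})^{-j}m$ is a bijection from $\mathcal R\times\mathbb Z$ onto $\mathbb Z^n\setminus\{0\}$. So (9) gives the form inequality
$$L(s)\ \ge\bigoplus_{m\in\mathbb Z^n\setminus\{0\}}\Big(-\partial_{t,\mathrm{Neu}}^2-\|q\|_\infty+cs|m|^2\Big),$$
where each summand acts in $L^2(0,1)$. The eigenvalues on the right are $\pi^2l^2-\|q\|_\infty+cs|m|^2$, with $l=0,1,2,\dots$.

By the min–max principle, $L(s)$ has compact resolvent. Its eigenvalues $E_1(s)\le E_2(s)\le\cdots$ satisfy
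$$\#\{i:E_i(1)\le E\}\le C(1+E)^{d/2}\qquad(E\ge0).\tag{11}$$
Together with (10), this proves (a).

**Proof of (b).** Since $H_0\ge0$ and $w_m\ge c$, the min–max principle gives
$$E_i(s)>0,\qquad E_i(s')-E_i(s)\ge c(s'-s)\quad(s'\ge s\ge1).$$
Thus $\{s\ge1:E_i(s)\in G_\nu\}$ is an interval of length at most $|G_\nu|/c$. It is empty unless $E_i(1)$ lies below the upper endpoint of $G_\nu$. By (H1) and (11), this leaves at most $C\nu^d$ values of $i$.

The set of $s$ for which some $E_i(s)$ lies in some gap of $H_0$ therefore has measure at most
$$C\sum_{\nu\ge1}\nu^d|G_\nu|,$$
which is finite by (H2). For every other $s$ we have $\operatorname{spec}L(s)\subset\operatorname{spec}H_0$. Now (b) follows from (10).

**The final assertions.** Apply (b) to the analytic potential in (H3), shifted so that its spectrum starts at $0$. This gives a real-analytic periodic manifold with infinitely many gaps. Given a positive, rapidly decreasing sequence, (H4) provides a potential with these gap lengths, and it is smooth by (H2). Shift it in the same way and apply (b). ∎

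## References

[AGQ] H. Ammari, Y. Gao, J. Qiu, *The Maxwell Bethe–Sommerfeld problem I. Thin-layer induction and results for planar TE modes*, arXiv:2611.20188 (2026).

[Av] A. Avila, *On the spectrum and Lyapunov exponent of limit periodic Schrödinger operators*, Comm. Math. Phys. 288 (2009), 907–918.

[BDV] A. V. Bolsinov, H. R. Dullin, A. P. Veselov, *Spectra of Sol-manifolds: arithmetic and quantum monodromy*, Comm. Math. Phys. 264 (2006), 583–611.

[CZ] C. Castro, E. Zuazua, *Concentration and lack of observability of waves in highly heterogeneous media*, Arch. Ration. Mech. Anal. 164 (2002), 39–72.

[DFG] D. Damanik, J. Fillman, A. Gorodetski, *Multidimensional almost-periodic Schrödinger operators with Cantor spectrum*, Ann. Henri Poincaré 20 (2019), 1393–1402.

[DH] E. B. Davies, E. M. Harrell II, *Conformally flat Riemannian metrics, Schrödinger operators, and semiclassical approximation*, J. Differential Equations 66 (1987), 165–188.

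[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 28.

[GT] J. Garnett, E. Trubowitz, *Gaps and bands of one dimensional periodic Schrödinger operators*, Comment. Math. Helv. 59 (1984), 258–312.

[Kh] A. Khrabustovskyi, *Periodic Riemannian manifold with preassigned gaps in spectrum of Laplace–Beltrami operator*, J. Differential Equations 252 (2012), 2339–2369.

[KOS] T. Kobayashi, K. Ono, T. Sunada, *Periodic Schrödinger operators on a manifold*, Forum Math. 1 (1989), 69–79.

[Lo] J. Lott, *On the spectrum of a finite-volume negatively-curved manifold*, Amer. J. Math. 123 (2001), 185–205.

[LP] F. Lledó, O. Post, *Existence of spectral gaps, covering manifolds and residually finite groups*, Rev. Math. Phys. 20 (2008), 199–231.

[MO] V. A. Marchenko, I. V. Ostrovskii, *A characterization of the spectrum of Hill's operator*, Math. USSR-Sb. 26 (1975), 493–554.

[MW] W. Magnus, S. Winkler, *Hill's Equation*, Interscience, 1966.

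[Pa] L. Parnovski, *Bethe–Sommerfeld conjecture*, Ann. Henri Poincaré 9 (2008), 457–508.

[Po] O. Post, *Periodic manifolds with spectral gaps*, J. Differential Equations 187 (2003), 23–45; arXiv:math-ph/0207017.

[ST] R. Schoen, H. Tran, *Complete manifolds with bounded curvature and spectral gaps*, J. Differential Equations 261 (2016), 2584–2606; arXiv:1510.05046.
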